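\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exa}{Example}

\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Ly}{\mathfrak L}
\newcommand{\ta}{\mathtt a}
\newcommand{\bigO}{\mathcal O}

\title{Factorizations of random words: a short proof by rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a word of $n$ independent letters, drawn from a general distribution on a finite or infinite ordered alphabet. Zohoorian Azad and Chassaing proved that the normalized lengths of its \emph{Lyndon factors}, listed from the smallest factor upwards, converge to a stickbreaking process preceded by a geometric number of zeros. They also found the limit law for the \emph{standard factorization} of a random Lyndon word. We give short elementary proofs of both theorems, based on the fact that the smallest rotation of a random primitive word starts at a uniform position, independent of its necklace. For the first theorem we need no study of long runs and no shuffling of blocks, and we obtain more: the lengths of the $k$ smallest factors are within total variation distance $\bigO((\ln n)^k/n)$ of a discrete stickbreaking process.
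\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the shape of two classical factorizations, when the word being factored is long and random. We begin with the vocabulary, which is that of \cite[Chapter 5]{Lot}.

Let $\A=\{\ta_1\prec\ta_2\prec\dots\}$ be a finite or infinite alphabet, and write $\ta=\ta_1$. A word $w\in\A^n$ has length $|w|=n$, and $w_{[i,j]}$ is its factor occupying positions $i$ to $j$. Suffixes are always nonempty. Words are compared in the lexicographic order $\prec$, in which a proper prefix of a word is smaller than that word. ``Small'' refers to this order and ``short'' to length. We often use the following rule:
\begin{equation}\label{lex}
\text{if $u\prec v$ and $u$ is not a prefix of $v$, then $us\prec vt$ for all words $s,t$.}
\end{equation}
The \emph{rotation} of $w\in\A^n$ at position $t$ is $w_{[t,n]}w_{[1,t-1]}$. The rotations of $w$ form its \emph{necklace}, and $w$ is \emph{primitive} if all $n$ of them are distinct.

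\begin{defi}[Lyndon words]
A nonempty word is a \emph{Lyndon word} if it is smaller than each of its proper suffixes or, equivalently, if it is primitive and is the smallest of its rotations. The \emph{standard right factor} of a Lyndon word of length at least $2$ is its smallest proper suffix.
\end{defi}

Let $\sigma(w)$ denote the smallest suffix of a nonempty word $w$, possibly $w$ itself.

\begin{theorem}[Chen, Fox and Lyndon; see {\cite[Section 5.1]{Lot}}]\label{CFL}
Every nonempty word $w$ can be written in exactly one way as $w=w_\ell\cdots w_2w_1$, with Lyndon words $w_\ell\succeq\dots\succeq w_2\succeq w_1$. In this \emph{Lyndon factorization}, $w_1=\sigma(w)$.
\end{theorem}

\begin{exa}\label{example}
The Lyndon factorization of $\mathtt{babaababaa}$ is $\mathtt{b\cdot ab\cdot aabab\cdot a\cdot a}$. The standard right factor of $\mathtt{aabab}$ is $\mathtt{ab}$.
\end{exa}

\subsection{Random words and random Lyndon words}

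Fix a probability distribution $(p_i)_{i\ge1}$ on $\A$ with $0<p_1<1$, and put $\beta=\max\{p_1,1-p_1\}$, so that $p_i\le\beta<1$ for every $i$. Under $\P_n$, the $n$ letters of a word are independent with this distribution. Let $\mathcal P_n$ and $\Ly_n$ be the sets of primitive words and of Lyndon words of length $n$. A random Lyndon word has law $\LL_n=\P_n(\,\cdot\mid\Ly_n)$.

The necklace of a primitive word consists of $n$ equally likely words, exactly one of which is Lyndon. Hence
\begin{equation}\label{weight}
\P_n(\Ly_n)=\frac{\P_n(\mathcal P_n)}n\le\frac1n .
\end{equation}

\subsection{Main results}

For $w\in\A^n$ with Lyndon factorization $w_\ell\cdots w_1$, set
\[
\rho^{(n)}(w)=\tfrac1n\,\bigl(|w_1|,|w_2|,\dots,|w_\ell|,0,0,\dots\bigr).
\]
Let $G,U_1,U_2,\dots$ be independent, with the $U_i$ uniform on $(0,1)$ and $\P(G=j)=p_1^j(1-p_1)$ for $j\ge0$. Set
\[
\rho=\bigl(\underbrace{0,\dots,0}_{G},\ 1-U_1,\ U_1(1-U_2),\ U_1U_2(1-U_3),\ \dots\bigr).
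\]
Equivalently, suppose that $\rho_1,\dots,\rho_{i-1}$ are given and have sum $y$. If $y=0$, then $\rho_i$ has law $p_1\delta_0+(1-p_1)\mathbf 1_{(0,1]}(x)\,dx$. If $y>0$, then $\rho_i$ is uniform on $(0,1-y]$.

The three statements below are due to Zohoorian Azad and Chassaing \cite{ZAC}.

\begin{theorem}\label{main}
Under $\P_n$, the sequence $\rho^{(n)}$ converges in law to $\rho$ in $[0,1]^{\mathbb N}$, as $n\to\infty$.
\end{theorem}

The Poisson--Dirichlet $(0,1)$ distribution is the law of the decreasing rearrangement of $(1-U_1,U_1(1-U_2),\dots)$, see \cite{PPY}.

\begin{corollary}\label{PD}
Sorted in decreasing order, $\rho^{(n)}$ has the Poisson--Dirichlet $(0,1)$ distribution as its limit law.
\end{corollary}

For $w\in\Ly_n$, let $R_n(w)$ be the length of the standard right factor of $w$.

\begin{theorem}\label{standard}
Under $\LL_n$, the ratio $R_n/n$ converges in law, and with all its moments, to
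\[
\mu(dx)=p_1\delta_1(dx)+(1-p_1)\mathbf 1_{[0,1)}(x)\,dx .
\]
\end{theorem}

We prove all three, using no property of Lyndon words beyond those recalled above. Theorem \ref{main} comes out in a stronger form, Proposition \ref{TV}, in which the lengths are not rescaled.

\subsection{Context}

If the order of the factors is ignored, their lengths are distributed as the cycle lengths of a biased riffle shuffle, by the bijection of Gessel and Reutenauer \cite{GR}. For equiprobable letters, Corollary \ref{PD} therefore goes back to work on shuffles and on polynomials over finite fields \cite{ABT,DMP}. For general letters, Guerder \cite{Gue} recently obtained the Poisson--Dirichlet limit of these cycle lengths by a method of moments. These results do not concern the ranks of the factors, which are the point of Theorem \ref{main}. For the standard factorization, Bassino, Cl\'ement and Nicaud \cite{BCN} computed the asymptotic mean of $R_n$ for two equiprobable letters, and Marchand and Zohoorian Azad \cite{MZA} proved Theorem \ref{standard} for any number of equiprobable letters.

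The only earlier proof of Theorem \ref{main} that we know is the one in \cite{ZAC}, which extends the method of \cite{MZA}. It estimates the number, the lengths and the spacings of the long runs of $\ta$, and uses them to cut the word into the blocks of a code. It then shuffles the blocks, bounds a Wasserstein distance to locate the smallest ones, and reads the factors from a sequence of records, whose number must in turn be bounded from below. Here a single estimate on the smallest suffix, Lemma \ref{key}, takes the place of these steps.

Several ingredients are borrowed.
\begin{itemize}
\item Locating a minimum by cyclic symmetry is the idea of the cycle lemma \cite{DM,Spi}. Abramson and Pitman \cite{AP} use it to derive a discrete stickbreaking law for the faces of the concave majorant of a random walk, and the weights $1/(m_1\cdots m_k)$ of Section \ref{proofmain} have a counterpart in their work.
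\item Breaking ties with factors of logarithmic length (Lemma \ref{rot}(i)) and passing from words to Lyndon words through necklaces are both done in \cite{MZA,ZAC}.
\item The two arguments in Lemma \ref{near}, which identify the atom of $\mu$ and rule out two nearby long runs, are also adapted from \cite{MZA,ZAC}.
\end{itemize}
What we add is Lemma \ref{key}, the summation that iterates it, and the analogous use of rotation in Lemma \ref{far}.

\section{Sketch of proofs}

\subsection{Lyndon factorization and smallest suffixes}

Write $w=u_0\ta^L$, where $u_0$ does not end with $\ta$. Define $u_1,u_2,\dots$ by $u_k=u_{k+1}\sigma(u_k)$, with $u_{k+1}$ empty if $u_k$ is empty, and put $N_k=|u_k|$. By Theorem \ref{CFL},
\begin{equation}\label{rhoN}
\rho^{(n)}=\tfrac1n\,\bigl(\underbrace{1,\dots,1}_{n-N_0},\ N_0-N_1,\ N_1-N_2,\ \dots\bigr).
\end{equation}
In Example \ref{example}, $(N_0,N_1,N_2,N_3)=(8,3,1,0)$. We compare $(N_k)$ with the discrete stickbreaking chain
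\[
\tilde N_0=\max\{n-G,0\},\qquad \tilde N_{k+1}=\lfloor U_{k+1}\tilde N_k\rfloor ,
\]
which jumps from $j\ge1$ to a uniform point of $\{0,\dots,j-1\}$ and is absorbed at $0$.

\begin{prop}\label{TV}
For each fixed $k$, the total variation distance between the laws of $(N_0,\dots,N_k)$ and $(\tilde N_0,\dots,\tilde N_k)$ is $\bigO((\ln n)^k/n)$.
\end{prop}

\subsection{The rotation argument}

Suppose that the first few factors have been removed, the last of them being $v$. What remains is a random word, conditioned only on its smallest suffix being at least $v$. This condition is on the \emph{value} of a minimum, which rotations almost preserve, while they spread the \emph{position} of the minimum uniformly. The precise statement is as follows, with $H_N=1+\frac12+\dots+\frac1N$.

\begin{lemma}[Rotation lemma]\label{key}
There is a constant $C$, depending only on $p_1$, such that for every $N\ge1$ and every word $v\succ\ta$,
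\[
\sum_{m=1}^N\Bigl|\,\P_N\bigl(\sigma\succeq v,\ |\sigma|=m\bigr)-\frac1N\,\P_N(\sigma\succeq v)\Bigr|\le \frac{C H_N}N .
\]
\end{lemma}

The bound is uniform in $v$, so it can be summed over all possible values of the removed factors. By \eqref{weight}, each factor costs only a logarithm in this sum. Thus we never divide by the probability of the conditioning event, and we do not have to show beforehand that the factors are long.

Lemma \ref{key} is proved in Section \ref{windows}, and the summation is done in Section \ref{proofmain}. In Section \ref{proofstandard} we obtain Theorem \ref{standard} by keeping a short prefix fixed and rotating the rest of the word.

\section{Windows and generic words}\label{windows}

\begin{defi}
Fix $h\ge1$, and let $x\in\A^m$ with $m\ge2h$. The \emph{window} of $x$ at position $t$ is the prefix of length $h$ of the rotation at $t$. It is \emph{inner} if $t\le m-h+1$, in which case it equals $x_{[t,t+h-1]}$. The word $x$ is \emph{generic} if its $m$ windows are distinct, and $\G_m$ is the set of generic words. For $x\in\G_m$, let $M(x)$ be the smallest window, $T_1(x)$ its position, and $T_2(x)$ the position of the second smallest window.
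\end{defi}

A generic word is primitive, and its rotations are ordered as their windows. Both genericity and $M(x)$ depend only on the necklace of $x$.

\begin{lemma}\label{rot}
\emph{(i)} $\P_m(\G_m^c)\le m^2\beta^h$.

\emph{(ii)} If $S\subset\G_m$ is a union of necklaces, then $\P_m(S,\ T_i=t)=\P_m(S)/m$ for $i=1,2$ and $1\le t\le m$.
\end{lemma}

\begin{proof}
(i) Consider two positions. After a rotation, we may assume that they are $1$ and $1+d$, with $1\le d\le m/2$, so that both windows are inner. If the windows are equal, each of the $h$ letters of the second repeats the letter $d$ places to its left. Revealing the letters from left to right, we see that this has probability at most $\beta^h$. Now sum over the pairs of positions.

(ii) Each necklace in $S$ has $m$ equally likely words, one for each value of $T_i$.
\end{proof}

In the rest of this section, $h=\lceil3\log_{1/\beta}N\rceil$, so that $N^2\beta^h\le1/N$, and $N$ is large enough that $N-1\ge2h$. We write a word of length $N$ as $w=xc$, where $c$ is its last letter.

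\begin{lemma}[Short suffixes]\label{short}
$\P_N\bigl(c\ne\ta,\ |\sigma(w)|\le h\bigr)\le (h+1)/(p_1N)$.
\end{lemma}

\begin{proof}
Suppose that $c\ne\ta$ and $\sigma(w)=sc$, with $|sc|=k\le h$. We replace $c$ by $\ta$. For $t\le N-k$, the suffix of $w$ at position $t$ is larger than $sc$. By \eqref{lex}, its first $k$ letters, all of which lie in $x$, form a word $z\succeq sc\succ s\ta$. So the window of $x\ta$ at $t$, which begins with $z$, is larger than the window of $x\ta$ at $N-k+1$, which begins with $s\ta$.

Hence $x\ta$ belongs to the set $F$ of words that are not generic or have $T_1>N-h$. By Lemma \ref{rot}, $\P_N(F)\le(h+1)/N$. Finally, $\P_N(x\ta\in F)\le\P_N(F)/p_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
The sum is at most $2$, so we may assume that $N$ is large. Set
\[
E=\{\sigma(w)\succeq v\},\qquad E'=\{c\ne\ta,\ x\in\G_{N-1},\ M(x)\succeq v\}.
\]
Note that $E$ also requires $c\ne\ta$, because $v\succ\ta$. The letter $c$ is independent of $x$, and the condition on $x$ in $E'$ involves only its necklace. By Lemma \ref{rot}(ii),
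\begin{equation}\label{exact}
\P_N\bigl(E',\ N+1-T_1(x)=m\bigr)=\frac{\P_N(E')}{N-1},\qquad 2\le m\le N .
\end{equation}
Let $B$ be the event that at least one of the following occurs:
\begin{itemize}
\item[(a)] $x$ is not generic, or its smallest window is not inner;
\item[(b)] $c\ne\ta$ and $|\sigma(w)|\le h$;
\item[(c)] $|v|\ge h$ and $v_{[1,h]}$ is a factor of $x$.
\end{itemize}
Lemma \ref{rot} bounds the probability of (a), Lemma \ref{short} bounds that of (b), and (c) has probability at most $N\beta^h$. Thus $\P_N(B)=\bigO(h/N)$, uniformly in $v$.

Suppose that $B$ fails and $c\ne\ta$. As (b) fails, $\sigma(w)$ begins with an inner window of $x$. Every inner window begins some suffix of $w$, so by \eqref{lex} this one is the smallest of them. As (a) fails, it is $M(x)$ and it sits at $T_1(x)$. Therefore $|\sigma(w)|=N+1-T_1(x)$. As (c) fails, $M(x)$ is not a prefix of $v$, so by \eqref{lex} again, $\sigma(w)\succeq v$ if and only if $M(x)\succeq v$.

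Outside $B$, then, the events $E$ and $E'$ coincide, and $|\sigma(w)|=N+1-T_1(x)$ on them. By \eqref{exact}, the sum in the lemma is at most $3\,\P_N(B)+2/N$, where $2/N$ is the $\ell^1$ distance between the uniform laws on $\{2,\dots,N\}$ and $\{1,\dots,N\}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}[Proof of Proposition \ref{TV}]
Fix $k\ge0$ and integers $n\ge n_0>\dots>n_k\ge1$. Put $m_i=n_{i-1}-n_i$ for $1\le i\le k$, and $m_0=n_k$. By Theorem \ref{CFL}, the event $A=\{N_0=n_0,\dots,N_k=n_k\}$ is the disjoint union of the events
\[
\bigl\{\,w=u\,v_k\cdots v_1\,\ta^{n-n_0}\ \text{ with }\ \sigma(u)\succeq v_k\,\bigr\},
\]
over the words $v_i\in\Ly_{m_i}$ such that $\ta\prec v_1\preceq\dots\preceq v_k$. When $k=0$ we take $v_0=\ta\ta$, since $\sigma(u)\succeq\ta\ta$ says exactly that $u$ does not end with $\ta$.

On each of these events, $N_{k+1}=n_k-|\sigma(u)|$. The prefix $u$ of length $n_k$ is independent of the rest of $w$, and by \eqref{weight} the suffixes $v_k\cdots v_1\ta^{n-n_0}$ have total probability at most $p_1^{n-n_0}/(m_1\cdots m_k)$. Applying Lemma \ref{key} to $u$ and summing over these suffixes gives
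\begin{equation}\label{step}
\sum_{j=0}^{n_k-1}\Bigl|\,\P_n(A,\ N_{k+1}=j)-\frac{\P_n(A)}{n_k}\Bigr|\le CH_n\,\frac{p_1^{\,n-n_0}}{m_0m_1\cdots m_k}.
\end{equation}
Let $\Delta_k$ be the sum of the left side of \eqref{step} over all $(n_0,\dots,n_k)$. Since $m_0+\dots+m_k=n_0$,
\[
\frac1{m_0m_1\cdots m_k}=\frac1{n_0}\sum_{i=0}^k\ \prod_{j\ne i}\frac1{m_j}.
\]
For fixed $n_0$, the sum of this expression over $(m_0,\dots,m_k)$ is at most $(k+1)H_n^k/n_0$. Using also $1/n_0\le(n-n_0+1)/n$, we find
\[
\Delta_k\le C(k+1)H_n^{k+1}\sum_{n_0=1}^n\frac{p_1^{\,n-n_0}}{n_0}\le\frac{C(k+1)}{(1-p_1)^2}\,\frac{H_n^{k+1}}n .
\]

Let $d_k$ be the $\ell^1$ distance between the laws of $(N_0,\dots,N_k)$ and $(\tilde N_0,\dots,\tilde N_k)$. We have $d_0=0$, because $L$ is distributed as $\min\{G,n\}$. Extend $(N_0,\dots,N_k)$ by one step of the stickbreaking chain. The resulting law is at $\ell^1$ distance $\Delta_k$ from that of $(N_0,\dots,N_{k+1})$, since paths with $N_k=0$ contribute nothing. It is at distance $d_k$ from that of $(\tilde N_0,\dots,\tilde N_{k+1})$. Hence $d_{k+1}\le d_k+\Delta_k$, and the proposition follows.
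\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{rhoN}, the first $k$ terms of $\rho^{(n)}$ are a function of $(N_0,\dots,N_k)$. By Proposition \ref{TV}, we may evaluate this function at $(\tilde N_0,\dots,\tilde N_k)$ instead. For $n\ge G$ we have $n-\tilde N_0=G$ and $|\tilde N_i-nU_1\cdots U_i|\le G+i$. So the result converges almost surely to the first $k$ terms of $\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{PD}]
By Skorokhod's representation theorem, we may assume that $\rho^{(n)}\to\rho$ termwise, almost surely. All these sequences are nonnegative with sum $1$, so by Scheff\'e's lemma the convergence holds in $\ell^1$. For each $j$, the $j$th largest term is a continuous function on nonnegative sequences in $\ell^1$, and it is not affected by the $G$ initial zeros.
\end{proof}

\section{Proof of Theorem \ref{standard}}\label{proofstandard}

Let $n$ be large, $h=\lceil3\log_{1/\beta}n\rceil$ and $b=\lfloor n^{1/4}\rfloor$. By Lemma \ref{rot}(i) and \eqref{weight},
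\begin{equation}\label{asym}
\P_n(\G_n)\to1,\qquad n\,\P_n(\Ly_n)\to1,\qquad \LL_n(\G_n)=\frac{\P_n(\G_n)}{\P_n(\mathcal P_n)}\to1 .
\end{equation}
For $w\in\G_n$, let $D\in\{1,\dots,n-1\}$ be the residue of $T_2-T_1$ modulo $n$. It depends only on the necklace of $w$.

\begin{lemma}\label{RD}
If $w\in\G_n\cap\Ly_n$, then $R_n(w)=n-D(w)$.
\end{lemma}

\begin{proof}
As $T_1=1$, it suffices to check that two proper suffixes $s\prec s'$ of $w$ are ordered as the rotations at their positions. If $s$ is not a prefix of $s'$, this is \eqref{lex}. If $s'=sz$, then $z$ is a proper suffix of $w$, so $w\prec z$ and $w_{[1,|z|]}\prec z$. The two rotations begin with $s\,w_{[1,|z|]}$ and $sz$ respectively, and \eqref{lex} applies again.
\end{proof}

Let $\Q_n$ be $\P_n$ conditioned on $\{w\in\G_n,\ T_1\le b\}$. By Lemma \ref{rot}(ii), this event has probability $\P_n(\G_n)\,b/n$, and $T_1$ is uniform on $\{1,\dots,b\}$ under $\Q_n$. By the same lemma, the necklace has the same law under $\Q_n$, under $\P_n(\,\cdot\mid\G_n)$, and under $\LL_n(\,\cdot\mid\G_n)=\P_n(\,\cdot\mid\G_n,\,T_1=1)$. So the law of $n-R_n$ under $\LL_n$ and the law of $D$ under $\Q_n$ are at vanishing total variation distance, and it is enough to study the latter.

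\begin{lemma}[Small distances]\label{near}
$\Q_n(D=1)\to p_1$, and $\Q_n(D=1\text{ or }b<D<n-b)\to1$.
\end{lemma}

\begin{proof}
A Lyndon word has $R_n=n-1$ exactly when deleting its first letter leaves a Lyndon word. For $v\in\Ly_{n-1}$ we have $\ta v\prec v$, because $v\ne\ta^{n-1}$, and so $\ta v$ is Lyndon. A Lyndon word that does not begin with $\ta$ contains no $\ta$. Therefore, by \eqref{asym},
\[
\LL_n(R_n=n-1)=\frac{p_1\P_{n-1}(\Ly_{n-1})+\bigO((1-p_1)^n)}{\P_n(\Ly_n)}\longrightarrow p_1 .
\]

The second claim concerns only the necklace, so we may prove it under $\P_n$. Put $j=\lceil\frac23\log_{1/p_1}n\rceil$. Outside an event of probability at most
\[
\P_n(\G_n^c)+(1-p_1^{j+1})^{\lfloor n/(j+1)\rfloor}=o(1),
\]
the word is generic and contains $\ta^{j+1}$. Its two smallest rotations then both begin with $\ta^j$. Read the word on a circle. If these two occurrences of $\ta^j$ overlap, they lie in the same maximal run of $\ta$. The rotations increase along such a run, so $D=1$. On the other hand, the probability that two disjoint occurrences of $\ta^j$ start within circular distance $b$ is at most $nb\,p_1^{2j}\le n^{-1/12}$.
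\end{proof}

\begin{lemma}[Large distances]\label{far}
For $t\in(0,1]$, $\ \Q_n(b<T_2\le tn)=t\,\Q_n(T_2>b)+o(1)$.
\end{lemma}

\begin{proof}
Write $w=xy$ with $|x|=b$, and set
\begin{align*}
E&=\{w\in\G_n,\ T_1(w)\le b<T_2(w)\},\\
E'&=\{y\in\G_{n-b},\text{ and exactly one inner window of $x$ is smaller than }M(y)\},
\end{align*}
where windows are counted by position. For fixed $x$, the event $E'$ involves only the necklace of $y$. By Lemma \ref{rot}(ii), $T_1(y)$ is uniform on $\{1,\dots,n-b\}$ given $E'$.

Let $B$ be the event that $w$ or $y$ is not generic, or the smallest window of $y$ is not inner, or $T_1(w)$ or $T_2(w)$ is among the last $h-1$ positions of $x$ or of $y$. By Lemma \ref{rot}, $\P_n(B)=\bigO(h/n)=o(b/n)$.

Outside $B$, the inner windows of $x$ and of $y$ are pairwise distinct, they include the two smallest windows of $w$, and the smallest of those coming from $y$ is $M(y)$. So outside $B$ the events $E$ and $E'$ coincide, and $T_2(w)=b+T_1(y)$ on them. Since $\P_n(E)\le b/n$, this gives
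\[
\P_n(E,\ T_2\le tn)=\bigl(t+o(1)\bigr)\,\P_n(E')+o(b/n)=t\,\P_n(E)+o(b/n).
\]
Divide by $\P_n(\G_n)\,b/n$ to conclude.
\end{proof}

\begin{proof}[Proof of Theorem \ref{standard}]
We have $\Q_n(T_1=b)=1/b\to0$. So by Lemma \ref{near}, with $\Q_n$-probability tending to $1$, one of two cases occurs:
\begin{itemize}
\item $D=1$ and $T_2=T_1+1\le b$;
\item $b<D<n-b$ and $T_2=T_1+D>b$.
\end{itemize}
The probability of the first case tends to $p_1$. By Lemma \ref{far},
\[
\Q_n(T_2\le tn)\longrightarrow p_1+(1-p_1)t,\qquad 0<t\le1 .
\]
In both cases $|T_2-D|\le b=o(n)$, so $D/n$ has the same limit law as $T_2/n$. Hence $1-D/n$ under $\Q_n$, and with it $R_n/n$ under $\LL_n$, converges in law to $\mu$. The moments converge because $0\le R_n/n\le1$.
\end{proof}

\end{document}
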